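\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[width=14cm,height=22cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Pinv}{\Phi_{\mathrm{inv}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Instability of the unsteady Interactive Boundary Layer model\\ at all tangential frequencies}
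\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the unsteady Interactive Boundary Layer model (IBL), linearized around a monotone shear flow. Dalibard, Dietert, G\'erard-Varet and Marbach proved that, for small viscosity $\nu$, it is unstable at tangential frequencies $k\gg\nu^{-3/4}$. We show that this instability has no frequency threshold. Under conditions on the tail of the profile, which hold for the Blasius flow, every frequency $k\geq1$ is unstable for small $\nu$, and every large frequency is unstable for all $\nu>0$. The growth rate is at least a constant times $\nu k^2$, and this uniform bound is optimal. We compute the exact rate in three asymptotic regimes. Two counterexamples show that instability for all $k$ and all $\nu$ is false in general, and that some regularity of the tail is needed.
\end{abstract}

\section{Introduction}

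\subsection{Viscous--inviscid interaction}

At large Reynolds number $\nu^{-1}$, a flow along a flat wall is classically split into an inviscid part and a layer of thickness $\sqrt\nu$. The rescaled velocity in the layer obeys the Prandtl equations
\begin{equation}\label{eq:prandtl}
\begin{aligned}
&\partial_tU+U\partial_xU+V\partial_yU-\partial_y^2U=\partial_tu_e+u_e\partial_xu_e,\qquad \partial_xU+\partial_yV=0,\\
&U|_{y=0}=V|_{y=0}=0,\qquad \lim_{y\to+\infty}U=u_e .
\end{aligned}
\end{equation}
We take $x\in\R/2\pi\mathbb Z$ and $y>0$. In Prandtl's theory the outer velocity $u_e$ is a datum. In the IBL model, which was designed to compute separated flows, the layer acts back on the outer flow through its mass deficit. If the outer flow is irrotational, with unit speed at infinity, this gives
\begin{equation}\label{eq:law}
u_e=1+\sqrt\nu\,|\partial_x|\int_0^\infty(u_e-U)\,\dd y .
\end{equation}
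The derivation and the history of the model can be found in \cite{DDGM}.

\subsection{Earlier stability results}

With $u_e$ prescribed, \eqref{eq:prandtl} is well-posed in Sobolev spaces for monotone data \cite{AWXY,MW}. It is linearly ill-posed around shear flows with a nondegenerate critical point \cite{GVD}. An interaction law can destabilize monotone flows as well, as Tutty and Cowley observed numerically for related models \cite{TC}.

The closest work to ours is that of Dalibard, Dietert, G\'erard-Varet and Marbach \cite{DDGM}, who linearized \eqref{eq:prandtl}--\eqref{eq:law} around monotone shear flows. They found inviscid instabilities, which need an inflection point, and a viscous instability, which does not. The latter is the subject of \cite[Theorem~3]{DDGM}: if $\nu$ is small and $k\nu^{3/4}$ is large, there is an eigenvalue with real part at least $\eta\nu^{3/4}k^2$. Later work has turned to the triple deck system \cite{IV,DGV,GIM}. As far as we know, the result of \cite{DDGM} for the IBL model has not been improved.

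The frequencies $k\gg\nu^{-3/4}$ lie far outside the physical regime $\sqrt\nu k\ll1$, in which the model is derived. One could therefore hope to remove the viscous instability by a frequency cut-off. We show that the unstable eigenvalue continues through the whole physical regime.

\section{Instability results}

\subsection{The linearized system}

We linearize around $(U,V,u_e)=(U_s(y),0,1)$, where $U_s$ increases from $0$ to $1$. As in \cite{DDGM}, the profile is frozen in time. The perturbation solves
\begin{equation}\label{LIBL}
\begin{aligned}
&\partial_tU+U_s\partial_xU+VU_s'-\partial_y^2U=\partial_tu_e+\partial_xu_e,\qquad\partial_xU+\partial_yV=0,\\
&U|_{y=0}=V|_{y=0}=0,\quad \lim_{y\to+\infty}U=u_e,\quad u_e=\sqrt\nu\,|\partial_x|\int_0^\infty(u_e-U)\,\dd y .
\end{aligned}
\end{equation}

\begin{definition}
Let $k\geq1$ be an integer. A number $\lambda$ with $\Re\lambda>0$ is an \emph{unstable eigenvalue} at frequency $k$ if \eqref{LIBL} has a nonzero smooth solution $\ee^{\lambda t+\ii kx}(\mathcal U(y),\mathcal V(y),\hat u_e)$ with $\hat u_e-\mathcal U\in L^1(\R_+)$.
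\end{definition}

All the modes that we construct have $\hat u_e\neq0$. They are thus $(\lambda,k)$ instabilities in the sense of \cite{DDGM}.

\subsection{Statement of the main results}

The term \emph{monotone shear flow}, the tail regularity condition \eqref{T} and the moment condition \eqref{M} are defined in Section~\ref{sec:assumptions}. Both conditions concern only large values of $y$.

\begin{thm}[Instability at all frequencies]\label{thm:all}
Let $U_s$ be a monotone shear flow satisfying \eqref{T}. There exist $K,\eta>0$ such that, for every $k\geq K$ and every $\nu>0$, system \eqref{LIBL} has an unstable eigenvalue $\lambda_{k,\nu}$ with
\begin{equation}\label{eq:main}
\Re\lambda_{k,\nu}\geq\eta\,\nu k^2 .
\end{equation}
The map $\nu\mapsto\lambda_{k,\nu}$ is real analytic on $(0,+\infty)$.

If $U_s$ also satisfies \eqref{M}, there is $\bar\nu\in(0,1)$ such that an eigenvalue satisfying \eqref{eq:main} exists at every frequency $k\geq1$ whenever $\nu\leq\bar\nu$ or $\nu\geq1/\bar\nu$.
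\end{thm}

The next result does not use \eqref{T}. We set
\[
\Delta_s:=\int_0^\infty(1-U_s)\,\dd y,\qquad
\Pinv(c):=\int_0^\infty\Big(1-\frac{c^2}{(c+1-U_s)^2}\Big)\dd y .
\]
The function $\Pinv$ is holomorphic on $\C\setminus[-1,0]$. On $(0,+\infty)$ it has a negative derivative and, by monotone convergence, it decreases from $+\infty$ to $0$.

\begin{thm}[Exact growth rates]\label{thm:rates}
Let $U_s$ be a monotone shear flow.
\begin{itemize}
\item[(i)] There exist $S,\Lambda>0$ such that, for all $k\geq1$ and $\nu>0$ with $\sqrt\nu k\geq S$, exactly one unstable eigenvalue satisfies $|\lambda+\ii k|\geq\Lambda k$. Uniformly in $k$ and $\nu$,
\[
\Re\lambda=\frac{\nu k^2}{2}\bigg(1+\Re\sqrt{1+\frac{8\ii\Delta_s}{\sqrt\nu}}\bigg)\bigg(1+O\Big(\frac1{\sqrt\nu k}\Big)\bigg).
\]
\item[(ii)] Let $\Gamma>1$. If $\Gamma^{-1}\leq\sqrt\nu k\leq\Gamma$ and $k$ is large, depending on $\Gamma$, there is an unstable eigenvalue with
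\[
\Re\lambda=\sqrt{\frac k2}\,\frac{c^2}{(1+c)^{5/2}|\Pinv'(c)|}+O(1),\qquad \Im\lambda=-(1+c)k+O(\sqrt k).
\]
Here $c>0$ is defined by $\Pinv(c)=(\sqrt\nu k)^{-1}$.
\item[(iii)] Assume \eqref{M} and fix $k\geq1$. As $\nu\to0$, there is an unstable eigenvalue
\[
\lambda=-\ii k+(1+o(1))\,\nu k^2 .
\]
For $U_s=1-\ee^{-y}$ and small $\nu$, it is the only unstable eigenvalue at frequency $k$.
\end{itemize}
\end{thm}

It is natural to ask whether every monotone shear flow is unstable for all $k$ and all $\nu$. The answer is negative.

\begin{thm}[Shear flows with stable frequencies]\label{thm:stable}
\leavevmode
\begin{itemize}
\item[(i)] There exist a monotone shear flow satisfying \eqref{T} and \eqref{M}, and a viscosity $\nu>0$, for which \eqref{LIBL} has no unstable eigenvalue at frequency $k=1$.
\item[(ii)] There exist a monotone shear flow satisfying \eqref{M}, and sequences $k_n\to\infty$ and $\nu_n\to0$, such that \eqref{LIBL} with $\nu=\nu_n$ has no unstable eigenvalue at frequency $k_n$.
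\end{itemize}
\end{thm}

\subsection{Comments on the main results}

\begin{remark}[Comparison with \cite{DDGM}]
For small $\nu$, parts (i) and (ii) of Theorem~\ref{thm:rates} extend the growth rate $\nu^{3/4}k^2$ from $k\gg\nu^{-3/4}$ to $k\gtrsim\nu^{-1/2}$, with no new hypothesis. For $k\gg\nu^{-3/4}$, part (i) gives the matching upper bound on all unstable eigenvalues: the largest growth rate is asymptotic to $\sqrt{\Delta_s}\,\nu^{3/4}k^2$. For $k\geq K$, the eigenvalue of Theorem~\ref{thm:all} is the analytic continuation of this one.

In the physical regime, the only instability proved in \cite{DDGM} has the larger rate $\nu k^3$. However, it needs $U_s''(0)>0$ and $k\geq\nu^{-1/3}$, and so excludes all concave profiles.
\end{remark}

\begin{remark}[Optimality]
By Theorem~\ref{thm:rates}(iii), the order $\nu k^2$ in \eqref{eq:main} is attained by the most unstable eigenvalue of the exponential profile. Under \eqref{T} and \eqref{M}, Theorem~\ref{thm:all} leaves out only a compact set of pairs $(k,\nu)$. Theorem~\ref{thm:stable}(i) shows that exceptions do occur there. Theorem~\ref{thm:stable}(ii) shows that both assertions of Theorem~\ref{thm:all} fail if \eqref{T} is dropped.
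\end{remark}

\begin{remark}[Limitations]
We do not know whether \eqref{T} can be replaced by concavity at infinity. For slow tails that violate \eqref{M}, Theorem~\ref{thm:all} does not cover the frequencies $k<K$. Finally, the bound \eqref{eq:main} is small in the physical regime. There it should be read as a statement about a profile kept steady by the source term $-U_s''$, not about a freely diffusing one.
\end{remark}

\subsection{Strategy of proof}

\paragraph{Reduction to a dispersion relation.}
Following \cite{DDGM}, we write the eigenvalue problem as $\Phi=(\sqrt\nu k)^{-1}$ for a holomorphic function $\Phi$, and count roots by the argument principle. We compute $\Phi$ from the adjoint equation (Section~\ref{sec:dispersion}). For $\sqrt\nu k\gtrsim1$, it is approximated by an inviscid term and a wall layer term, as in \cite{DDGM}. A sharper error bound gives parts (i) and (ii) of Theorem~\ref{thm:rates} (Section~\ref{sec:high}).

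\paragraph{The physical regime.}
For $\sqrt\nu k\ll1$ the mode lives in the tail of the profile, where neither transport nor diffusion is always negligible. In Section~\ref{sec:physical} we replace approximation by an exact energy identity, which gives the sign of $\Im\Phi$ on two rays. The change of unknown behind it is a transposed form of the one used for monotone Prandtl flows in \cite{AWXY,MW}. The energy is indefinite, and dissipation makes the mode grow, as for the negative energy waves of \cite{Cairns}.

\paragraph{Fixed frequencies and counterexamples.}
For fixed $k$ and $\nu\to0$, we must exclude a resonance at $\lambda=-\ii k$. This is done in Section~\ref{sec:fixed} by oscillation theory. The stable examples of Section~\ref{sec:stable} are built from an explicit profile with two jumps.

\subsection{Assumptions on the shear flows}\label{sec:assumptions}

A \emph{monotone shear flow} is a function $U_s\in C^\infty([0,+\infty))$ such that
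\[
U_s(0)=0,\quad U_s(+\infty)=1,\quad U_s'>0,\quad (1+y)U_s^{(j)}\in L^1\quad(j=1,2,3).
\]
This class contains that of \cite{DDGM}. We write
\[
W:=1-U_s,\qquad\rho:=U_s',\qquad\ell:=W/\rho .
\]
Then $W\in L^1$, $yW\to0$, and $(1+y)(\rho+|\rho'|)$ is bounded. The function $\ell$ is the local decay length of $W$. The two additional conditions are
\begin{gather}
-\tfrac14\leq\ell'\leq1\quad\text{and}\quad|\ell\ell''|\leq\tfrac14\quad\text{on }[y_0,+\infty),\text{ for some }y_0>0,\tag{T}\label{T}\\
\int_0^\infty yW\,\dd y<+\infty.\tag{M}\label{M}
\end{gather}
Both hold if, for large $y$, $W=\ee^{-P(y)}$ with $P$ a polynomial, or $W=\ee^{-y^\alpha}$ with $\alpha>0$, or $W=y^{-n}$ with $n>2$. Condition \eqref{T} holds for all $n>1$.

The Blasius profile is $U_s=F'$, where $2F'''+FF''=0$. In that case $\ell'=\ell F/2-1$ tends to $0$ by l'H\^opital's rule, and so does $\ell\ell''=\ell'(1+\ell')+\ell^2F'/2$. Both conditions hold again.

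Below, $C$ and $\kappa$ denote positive constants, and square roots are principal.

\section{The dispersion relation}\label{sec:dispersion}

We set
\[
\gamma:=\frac1{\sqrt\nu k},\quad \sigma:=\overline{\lambda+\ii k},\quad p:=\sigma+\ii kW,\quad p_0:=\sigma+\ii k,\quad z:=\sqrt\sigma,\quad z_0:=\sqrt{p_0}.
\]
Note that $\Re\sigma=\Re\lambda$. In terms of $\psi:=\int_0^y\overline{\mathcal U}$ and $u_e:=\overline{\hat u_e}$, the eigenvalue problem is
\begin{equation}\label{eq:direct}
\psi'''=p\psi'-p'\psi-\sigma u_e,\qquad\psi(0)=\psi'(0)=0,\qquad\int_0^\infty(u_e-\psi')=\gamma u_e,
\end{equation}
with $u_e-\psi'\in L^1$. We study it for all $\sigma\notin(-\infty,0]$, through the adjoint problem
\begin{equation}\label{eq:adjoint}
\chi'''=p\chi'+2p'\chi,\qquad(1+y)\chi'\in L^1 .
\end{equation}
A solution has a limit $\chi_\infty$ at infinity, and we set
\[
m(\chi):=\int_0^\infty(\chi_\infty-\chi)=\int_0^\infty y\chi' .
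\]
By the equation and by interpolation on unit intervals, $(1+y)\chi'''$ and $(1+y)\chi''$ are integrable. Hence $\chi-\chi_\infty$, $\chi'$ and $\chi''$ are $o(1/y)$. Comparing derivatives and limits at infinity, we find
\begin{equation}\label{eq:integrated}
p\chi-\chi''=\sigma\chi_\infty+\int_y^\infty p'\chi,\qquad
p\,(p\chi-\chi'')=\sigma^2\chi_\infty+\int_y^\infty p'\chi'' .
\end{equation}
If $\psi$ and $\chi$ solve the differential equations in \eqref{eq:direct} and \eqref{eq:adjoint}, and $\xi'=\chi$, then
\begin{equation}\label{eq:bracket}
\chi\psi''-\chi'\psi'+\chi''\psi-p\chi\psi+\sigma u_e\xi\quad\text{is independent of }y.
\end{equation}
We call $\sigma$ \emph{regular} if the only solution of \eqref{eq:adjoint} with $\chi(0)=\chi_\infty=0$ is zero. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:dual}
Problem \eqref{eq:direct} has a nonzero solution if and only if \eqref{eq:adjoint} has a nonzero solution with $\chi(0)=0$ and $m(\chi)=\gamma\chi_\infty$.

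The regular points form an open set. At such a point, \eqref{eq:adjoint} has a unique solution with $\chi(0)=0$ and $\chi_\infty=1$, and $\Phi(\sigma):=m(\chi)$ is holomorphic. There, \eqref{eq:direct} has a nonzero solution if and only if $\Phi(\sigma)=\gamma$, and such a solution has $u_e\neq0$.
\end{lemma}

\begin{lemma}\label{lem:resolvent}
Let $C_*\geq1$ and let $p$ be any Lipschitz function on $\R_+$ with
\[
|\arg p|\leq3\pi/4,\qquad M/C_*\leq|p|\leq C_*M,\qquad|p'|\leq C_*M .
\]
Let $1\leq r\leq\infty$ and let $u\in W^{2,r}(\R_+)$ satisfy $u(0)=0$ or $u'(0)=0$. If $M$ is large, depending on $C_*$, then
\[
M\|u\|_{L^r}+\sqrt M\|u'\|_{L^r}+\|u''\|_{L^r}\leq C(C_*)\,\|-u''+pu\|_{L^r}.
\]
\end{lemma}

\section{Viscous instabilities at high frequencies}\label{sec:high}

\subsection{Expansion of the dispersion function}

\begin{proposition}\label{prop:expansion}
Let $\eps>0$. There exist $M_\eps,C_\eps$ with the following property. Suppose that $|\sigma|\geq\max(\eps k,M_\eps)$, and that $|p|\geq\eps|\sigma|$ and $|\arg p|\leq3\pi/4$ on $\R_+$. Then $\sigma$ is regular and
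\[
\Big|\Phi(\sigma)-\Pinv\Big(\frac\sigma{\ii k}\Big)-\frac{\sigma^2}{z_0^5}\Big|\leq C_\eps\frac k{|\sigma|^2}.
\]
\end{proposition}

\begin{proof}
Let $M:=|\sigma|$ and $\chi_a:=\sigma^2(p^{-2}-p_0^{-2}\ee^{-z_0y})$. Let $\chi$ solve \eqref{eq:adjoint} with $\chi(0)=0$. Then $u:=\chi-\chi_\infty\chi_a$ belongs to $W^{2,1}$ and vanishes at $0$. By \eqref{eq:integrated},
\begin{gather*}
-u''+pu=\frac1p\int_y^\infty p'u''+\chi_\infty F,\\
F:=\Big(\frac{\sigma^2}{p^2}\Big)''+\frac{\sigma^2}{p_0^2}(p-p_0)\ee^{-z_0y}+\frac1p\int_y^\infty p'\chi_a'' .
\end{gather*}
We have $|p-p_0|\leq Cky$ and $\int y|\ee^{-z_0y}|\leq C/M$. It follows that $\int y\rho|\chi_a''|\leq C$, and that each term of $F$ is $O(k/M)$ in $L^1$. Next,
\[
\int_y^\infty p'u''=-p'u'-\int_y^\infty p''u'
\]
has $L^1$ norm at most $Ck\|u'\|_{L^1}$, since $\rho+y|\rho'|$ is bounded. Lemma~\ref{lem:resolvent} gives
\[
M\|u\|_{L^1}+\sqrt M\|u'\|_{L^1}\leq C\frac kM\big(\|u'\|_{L^1}+|\chi_\infty|\big).
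\]
As $k/M\leq1/\eps$, we get $\|u\|_{L^1}\leq CkM^{-2}|\chi_\infty|$ for large $M$. This proves regularity. For $\chi_\infty=1$ it proves the estimate, because $\Phi=\int(1-\chi_a)-\int u$.
\end{proof}

\subsection{Location of the roots}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(i)]
Let $\mathcal D:=\{|\arg z|\leq\pi/3,\ |z|^2\geq\Lambda k\}$. For large $\Lambda$, Proposition~\ref{prop:expansion} applies on $\mathcal D$ with $\eps=1/2$. With $t:=\ii k/\sigma$, it gives
\begin{equation}\label{eq:large}
\sigma\Phi=\ii kH(t)+z\,(1+O(t)),\qquad H(t):=\int_0^\infty\frac{W(2+tW)}{(1+tW)^2}\,\dd y .
\end{equation}
The function $H$ is holomorphic for $|t|<1$ and real for real $t$, and $H(0)=2\Delta_s$. To leading order, $\Phi=\gamma$ is the equation $\gamma z^2-z-2\ii k\Delta_s=0$, which appears in other variables in \cite[Section~5]{DDGM}. Its roots are
\[
z_\pm=\frac1{2\gamma}\Big(1\pm\sqrt{1+8\ii\Delta_s/\sqrt\nu}\Big).
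\]
They satisfy $0<\arg z_+<\pi/4$, $\gamma|z_+|\geq1$ and $2k\Delta_s=\gamma|z_+z_-|\leq\gamma|z_+|^2$. Moreover $z_-$ lies in the third quadrant. Thus, on $\mathcal D$,
\[
k+|z|\leq C\gamma|z_+|\,(|z_-|+|z|)\leq C\gamma|z_+|\,|z-z_-| ,
\]
and \eqref{eq:large} becomes
\[
\sigma(\gamma-\Phi)=\gamma\,(z-z_-)\big(z-z_++O(|t|\,|z_+|)\big).
\]
Fix $\Lambda$ so that the error term is at most $|z_+|/10$. For small $\gamma$, the disc $|z-z_+|\leq|z_+|/5$ lies in $\mathcal D$, and $t=O(\gamma)$ on it. By Rouch\'e's theorem, $\Phi=\gamma$ has exactly one root in $\mathcal D$. It is simple, and $z=z_+(1+O(\gamma))$.

At this root, the real part of \eqref{eq:large} reads
\[
\gamma\Re\sigma=-k\Im H(t)+(1+O(\gamma))\Re z_+ .
\]
Since $H$ is real on the real axis,
\[
k|\Im H(t)|\leq Ck|\Im t|=C|t|^2|\Re\sigma|\leq C\gamma^2|\Re\sigma| .
\]
Hence $\Re\sigma=(1+O(\gamma))\gamma^{-1}\Re z_+$, which is the stated formula.
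\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(ii)]
Here $c$ stays in a compact subset of $(0,+\infty)$. On a disc of small fixed radius around $c$, Proposition~\ref{prop:expansion} gives
\[
\Phi(\ii k\zeta)=\Pinv(\zeta)+\frac{\ee^{-\ii\pi/4}}{\sqrt k}\frac{\zeta^2}{(1+\zeta)^{5/2}}+O(k^{-1}).
\]
Since $\Pinv'(c)<0$, Rouch\'e's theorem gives, for large $k$, a unique and simple root of $\Phi=\gamma$ in this disc. By Taylor's formula,
\[
\zeta=c+\frac{\ee^{-\ii\pi/4}}{\sqrt k}\frac{c^2}{(1+c)^{5/2}|\Pinv'(c)|}+O(k^{-1}).
\]
It remains to use $\lambda=-\ii k(1+\bar\zeta)$.
\end{proof}

\section{Instabilities in the physical regime}\label{sec:physical}

In this section we assume \eqref{T}, and $\chi$ is a solution of \eqref{eq:adjoint} with $\chi(0)=0$.

\subsection{An energy identity}

We average $\chi$ against the vorticity of the shear flow:
\[
B:=\frac1W\int_y^\infty\rho\chi,\qquad b:=B',\qquad N:=\|b\|_{L^2(\R_+)} .
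\]
Then $\chi=B-\ell b$ and $B(+\infty)=\chi_\infty$. We also set
\[
\omega:=1+\ell'=-\frac{\ell\rho'}{\rho},\qquad\langle f\rangle:=\ell(0)f(0)+\int_0^\infty\omega f .
\]
The weight $\omega$ lies in $[3/4,2]$ for $y\geq y_0$. It may change sign on $[0,y_0]$.

\begin{lemma}\label{lem:energy}
The quantity $N$ is finite, and
\begin{equation}\label{eq:energy}
\sigma\Big(m(\chi)\bar\chi_\infty-\big\langle|\chi_\infty-B|^2\big\rangle\Big)=\ii k\big\langle W|B|^2\big\rangle+\chi'(0)\bar B(0)+Q .
\end{equation}
Here, for a constant $C_0\geq1$ depending only on $U_s$,
\begin{equation}\label{eq:Q}
|Q|\leq C_0N^2,\qquad\Re Q\geq\frac{N^2}{80}-C_0\int_0^{y_0}|b|^2 .
\end{equation}
Moreover $B(0)=\ell(0)b(0)$ and
\begin{equation}\label{eq:B}
-B''+pB=\sigma\chi_\infty+R,\qquad R:=\frac{2\ell'}\ell b-\frac1W\int_y^\infty\frac W{\ell^2}(2\ell'\omega-\ell\ell'')\,b .
\end{equation}
For each $Y>0$ we have $|R|\leq C_Y(|b|+N)$ on $[0,Y]$.
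\end{lemma}

\begin{proof}
\textbf{Integrability.}
An integration by parts gives $b=(\ell W)^{-1}\int_y^\infty W\chi'$. As $(\ell W)^{-1}=(1/W)'$, Fubini's theorem shows that $(1+y)b\in L^1$. For $y\geq y_0$ we have $(\ell W^2)'=(\ell'-2)W^2\leq-W^2$, so that $\int_y^\infty W^2\leq\ell W^2$. Hence $\ell|b|^2\leq\int_y^\infty|\chi'|^2\to0$. From $\chi'=(1-\ell')b-\ell b'$ we get
\[
\Re(\chi'\bar b)=(1-\tfrac12\ell')|b|^2-\tfrac12(\ell|b|^2)' .
\]
Since $\chi'\in L^2$, it follows that $b\in L^2$.

Define $g$ by
\[
\ell g'+(1+2\ell')g=b,\qquad g(0)=0 .
\]
Then $\|g\|_{H^1(0,y_0)}\leq C\|b\|_{L^2(0,y_0)}$ and
\[
\Re(b\bar g)=\tfrac12(\ell|g|^2)'+(1+\tfrac32\ell')|g|^2 .
\]
By \eqref{T}, this gives $\|g\|_{L^2}+\|\ell g'\|_{L^2}\leq CN$, and $\ell|g|^2$ has a limit at infinity. The limit is zero because $\ell\leq C(1+y)$ and $g\in L^2$. The function $A:=B-\ell g$ thus satisfies
\[
A(0)=B(0),\qquad A'=\omega g,\qquad(A/\rho)'=\omega B/W,\qquad A=O(\sqrt y)\ \text{ at infinity}.
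\]

\medskip\noindent\textbf{The identity.}
Let $Z:=\int_y^\infty\rho\chi''$. Since $\rho$ decreases on $[y_0,+\infty)$, we have $Z/\rho=o(1/y)$. The right-hand sides in \eqref{eq:integrated} are $\sigma\chi_\infty-\ii kWB$ and $\sigma^2\chi_\infty-\ii kZ$. The second is $p$ times the first, which gives
\begin{equation}\label{eq:BZ}
\sigma(\chi_\infty-B)=\ii kWB-Z/W .
\end{equation}
Integrating by parts, we find
\begin{align*}
m(\chi)&=\int_0^\infty(\chi_\infty-B+\ell b)=\langle\chi_\infty-B\rangle,\\
\langle Z\bar B/W\rangle&=\frac{Z\bar A}{\rho}(0)+\int_0^\infty Z\,(\bar A/\rho)'=\int_0^\infty\chi''\bar A=-\chi'(0)\bar B(0)-\int_0^\infty\omega\chi'\bar g .
\end{align*}
All terms at infinity vanish by the previous step. We multiply \eqref{eq:BZ} by $\bar B$ and apply $\langle\cdot\rangle$. This gives \eqref{eq:energy} with $Q:=\int\omega\chi'\bar g$.

\medskip\noindent\textbf{Coercivity.}
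We insert $\chi'=(1-\ell')b-\ell b'$ and integrate by parts once more:
\[
Q=\int_0^\infty\big(\ell g'+(1+2\ell')g\big)\,\overline{\big(\omega\ell g'+(\omega+\ell\ell'')g\big)} .
\]
Thus $|Q|\leq C_0N^2$. The real part of the integrand equals
\[
(\omega^2\ell|g|^2)'+\omega|\ell g'|^2+\omega(1+\ell'-\ell'^2)|g|^2+\ell\ell''\big(\Re(\ell g'\bar g)-|g|^2\big).
\]
The first term has integral zero. For $y\geq y_0$ we have $\omega\geq\frac34$ and $1+\ell'-\ell'^2\geq\frac{11}{16}$. The sum of the other terms is then at least
\[
\Big(\frac34-\frac18\Big)|\ell g'|^2+\Big(\frac{33}{64}-\frac38\Big)|g|^2\geq\frac{|\ell g'|^2+|g|^2}8\geq\frac{|b|^2}{80}.
\]
This proves \eqref{eq:Q}.

\medskip\noindent\textbf{The equation for $B$.}
Since $(W^2/\ell^3)'=-(2+3\ell')W^2/\ell^4$, we have $W/\ell^2\in L^2$. So $R$ is well defined and obeys the stated bound. A direct computation gives
\[
\big(W(B''+R)\big)'=-\rho\big((1-2\ell')b'-\ell b''-\ell''b\big)=-\rho\chi''=Z' .
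\]
Moreover $WB''+2\ell'\rho b=\rho(\omega b-\chi')$ lies in $L^2$, so $W(B''+R)$ tends to zero along a sequence. Hence $Z/W=B''+R$, and \eqref{eq:B} follows from \eqref{eq:BZ}.
\end{proof}

\subsection{Estimates near the wall}

In \eqref{eq:energy}, the contributions of $[0,y_0]$ have no sign. We show that they are negligible, apart from one explicit wall term. Assume that
\[
\Re\sigma\geq0,\qquad0<|\sigma|\leq\eps k,\qquad k\geq1/\eps .
\]
In the rest of this section, $o(\cdot)$ refers to $\eps\to0$ and is uniform in $k$, $\sigma$ and $\chi$. We set
\[
a:=\frac{\sigma\chi_\infty}{p_0},\qquad I:=k\int_0^\infty W|B|^2 .
\]

\begin{lemma}\label{lem:wall}
We have
\begin{gather}
\|B\|_{H^1(0,y_0)}=o(N),\qquad\|B\|_{L^\infty(0,y_0)}\leq C|a|+o(N/\sqrt k),\label{eq:wall1}\\
\chi'(0)\bar B(0)=\frac\sigma{z_0}|a|^2+o(N^2),\qquad k|a|^2=o(I+N^2).\label{eq:wall2}
\end{gather}
\end{lemma}

\begin{proof}
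\textbf{Local approximation.}
Let $T:=N+|a|+|B(0)|$ and $B_0:=ap_0/p$. For each fixed $Y$, we have $p_0/p\to1/W$ in $C^2([0,Y])$ and $\|B\|_{H^1(0,Y)}\leq C_YT$. Let $j:=b(0)-B_0'(0)=O(T)$, and write
\begin{equation}\label{eq:decomp}
B=B_0-\frac j{z_0}\ee^{-z_0y}+u .
\end{equation}
Then $u'(0)=0$ and
\[
-u''+pu=R+B_0''+(p-p_0)\frac j{z_0}\ee^{-z_0y}.
\]
On $[0,Y]$, the right-hand side is bounded by $C_Y(T+|u'|)$. We apply Lemma~\ref{lem:resolvent} with $M=k$ to a cut-off of $u$, extending $p$ by a constant beyond $Y+1$. For $\eps$ small, depending on $Y$, this gives
\[
k\|u\|_{L^r(0,Y)}+\sqrt k\|u'\|_{L^r(0,Y)}+\|u''\|_{L^r(0,Y)}\leq C_Y\big(T+\|u\|_{W^{1,r}(0,Y+1)}\big).
\]
For $r=2$ the right-hand side is at most $C_YT$. Since $Y$ is arbitrary, Sobolev embedding shows that the same holds for $r=\infty$. Thus
\begin{equation}\label{eq:u}
k|u|+\sqrt k|u'|\leq C_YT\quad\text{on }[0,Y].
\end{equation}

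\medskip\noindent\textbf{The tail dominates.}
By \eqref{eq:decomp} and \eqref{eq:u}, $\|B-a/W\|_{H^1(0,Y)}=o(T)$ for each $Y$. Hence $|B(0)|\leq|a|+o(T)$ and
\[
N+o(T)\geq|a|\,\|(1/W)'\|_{L^2(0,Y)}\geq|a|\,\frac{W(Y)^{-1}-1}{\sqrt Y}.
\]
The last quotient tends to infinity with $Y$. Therefore $|a|=o(T)$ and $T=(1+o(1))N$. The first estimate in \eqref{eq:wall1} follows.

\medskip\noindent\textbf{Boundary values.}
We have $B(0)=a-j/z_0+O(N/k)$ and $\ell(0)B_0'(0)=a-a\sigma/p_0$. The condition $B(0)=\ell(0)b(0)$ then gives
\[
\ell(0)\,j=a\sigma/p_0+O(N/\sqrt k)=o(N).
\]
So $\|B-B_0\|_{L^\infty(0,Y)}=o(N/\sqrt k)$ for each $Y$, which completes \eqref{eq:wall1}. It also gives
\[
\sqrt I\geq\sqrt k\,\|\sqrt WB\|_{L^2(0,Y)}\geq\sqrt k\,|a|\,(\sqrt Y-o(1))-o(N).
\]
Since $Y$ is arbitrary, $k|a|^2=o(I+N^2)$.

Finally, \eqref{eq:B} gives $B''(0)=p_0(B(0)-a)-R(0)=-z_0j+O(N)$. Therefore
\[
\chi'(0)=(1-\ell'(0))\,b(0)-\ell(0)B''(0)=a\sigma/z_0+O(N).
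\]
We multiply by $\bar B(0)$, and use $B(0)=o(N)$, $B(0)=a+O(N/\sqrt k)$ and $a\sigma/z_0=o(\sqrt kN)$. This completes \eqref{eq:wall2}.
\end{proof}

\subsection{Counting roots in a sector}

Define $\theta\in(0,\pi/2)$ by $\tan\theta=400\,C_0$, and let
\[
\Sigma:=\{0<|\sigma|\leq\eps k,\ -\theta\leq\arg\sigma\leq\pi/2\}.
\]

\begin{proposition}\label{prop:sector}
There exist $\eps,\kappa>0$ such that, for $k\geq1/\eps$, every $\sigma\in\Sigma$ is regular and:
\begin{itemize}
\item[(a)] $\Im\Phi(\sigma)<0$ if $\arg\sigma=\pi/2$, and $\Im\Phi(\sigma)>0$ if $\arg\sigma=-\theta$;
\item[(b)] if $\gamma\geq1$ and $\Phi(\sigma)\in(-\infty,\gamma]$, then $\Re\sigma\geq\kappa\gamma^{-2}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wall},
\[
k\langle W|B|^2\rangle\geq\tfrac34I-Ck\|B\|_{L^\infty(0,y_0)}^2\geq\tfrac12I-o(N^2).
\]
We move all the $o(N^2)$ terms into $Q$. For small $\eps$, identity \eqref{eq:energy} becomes
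\begin{equation}\label{eq:key}
\sigma\Big(m(\chi)\bar\chi_\infty-\big\langle|\chi_\infty-B|^2\big\rangle\Big)=\ii\tilde I+\tilde Q+\frac\sigma{z_0}|a|^2,
\end{equation}
where $\tilde I$ is real and
\[
\tilde I\geq I/2,\qquad\Re\tilde Q\geq N^2/100,\qquad|\tilde Q|\leq2C_0N^2 .
\]
Let $D:=\int_{y_0}^\infty|\chi_\infty-B|^2$. By \eqref{eq:wall1} and $|a|\leq|\chi_\infty|$,
\[
\big\langle|\chi_\infty-B|^2\big\rangle\geq\tfrac34D-C|\chi_\infty|^2-o(N^2/k).
\]
The number $1/z_0$ lies in the open fourth quadrant and has modulus at most $1$. Hence $\Re(\sigma/z_0)\geq-\tan\theta\,\Re\sigma$ on $\Sigma$. We take the real part of \eqref{eq:key} and use $0\leq\Re\sigma\leq k$. Whenever $m(\chi)\bar\chi_\infty$ is real, we obtain
\begin{equation}\label{eq:real}
\Big(m(\chi)\bar\chi_\infty+C|\chi_\infty|^2-\tfrac34D\Big)\Re\sigma\geq\frac{N^2}{200}.
\end{equation}
If $\chi_\infty=0$, this forces $N=0$, so $B=0$ and $\chi=0$. Thus $\sigma$ is regular. From now on $\chi_\infty=1$. Then $N>0$, since $\chi$ is not constant.

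\medskip\noindent\textbf{Proof of (a).}
By \eqref{eq:key},
\[
\Im\Phi=\Im\frac{\ii\tilde I+\tilde Q}\sigma+|a|^2\Im\frac1{z_0}.
\]
If $\arg\sigma=\pi/2$, this is at most $-\Re\tilde Q/|\sigma|<0$. If $\arg\sigma=-\theta$, the choice of $\theta$ gives
\[
|\sigma|\Im\Phi\geq\cos\theta\,\big(I/2+N^2\big)-k|a|^2 .
\]
This is positive by \eqref{eq:wall2}.

\medskip\noindent\textbf{Proof of (b).}
Inequality \eqref{eq:real} gives $D\leq C\gamma$ and $N^2\leq C\gamma\Re\sigma$. On the other hand,
\[
|1-B(y_0)|^2\leq2\sqrt D\,N,\qquad|B(y_0)|\leq N,
\]
the latter by \eqref{eq:wall1}. So either $N\geq1/2$ or $N^2D\geq1/64$. In both cases $N^2\geq1/(C\gamma)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $\eps$ as in Proposition~\ref{prop:sector}. On $\Sigma$ we have $\Re p\geq0$ and $|p|\geq|\sigma|\cos\theta$. By Proposition~\ref{prop:expansion}, there is $\Gamma_0\geq1$ such that $|\Phi|<\Gamma_0$ on the arc $\Sigma\cap\{|\sigma|=\eps k\}$, for all large $k$.

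Let $\gamma\geq\Gamma_0$ and $0<r<\min(\kappa\gamma^{-2},\eps k)$. We follow $\Phi-\gamma$ along the positively oriented boundary of $\Sigma\cap\{|\sigma|\geq r\}$. It lies successively
\begin{itemize}
\item in the upper half-plane, on the ray $\arg\sigma=-\theta$;
\item in the left half-plane, on the outer arc;
\item in the lower half-plane, on the imaginary axis;
\item in $\C\setminus(-\infty,0]$, on the inner arc, by (b).
\end{itemize}
The winding number is therefore $1$. Hence $\Phi=\gamma$ has exactly one root in $\Sigma$, and it is simple. By (b), it satisfies $\Re\sigma\geq\kappa\gamma^{-2}=\kappa\nu k^2$.

Choose $\Gamma>\max(\Gamma_0,S)$ with $\Pinv(\eps/2)<\Gamma$ and $\Pinv(2\Lambda)>1/\Gamma$. For large $k$, parts (i) and (ii) of Theorem~\ref{thm:rates} give roots satisfying \eqref{eq:main} for $\gamma\leq1/S$ and for $\gamma\in[1/\Gamma,\Gamma]$. All three families of roots are simple and locally unique, hence real analytic in $\gamma$. For $\gamma$ near $\Gamma$, the root from (ii) lies in $\Sigma$. For $\gamma$ near $1/\Gamma$, it satisfies $|\sigma|\geq\Lambda k$. By uniqueness, the three families form a single analytic branch. This proves the first assertion.

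For the finitely many $k<K$, we use Theorem~\ref{thm:rates}(i) when $\nu$ is large. When $\nu$ is small we use Theorem~\ref{thm:rates}(iii), which is proved in the next section.
\end{proof}

\section{Instabilities at fixed frequencies}\label{sec:fixed}

\subsection{An integral formulation}

We fix $k$ and rewrite the adjoint problem so that it makes sense at $z=0$. In view of Section~\ref{sec:stable}, we allow $\rho$ in this subsection to be any probability measure on $(0,+\infty)$ with finite second moment, and $W(y)=\rho((y,+\infty))$. For a monotone shear flow, this moment condition is \eqref{M}.

Let $\cZ:=\{|\arg z|\leq\pi/4\}\cup\{0\}$. For $z\in\cZ$ we consider bounded continuous solutions $v$ of
\begin{equation}\label{eq:integral}
v(y)=v(0)\ee^{-zy}+\int_0^\infty G_z(y,s)\,f(\dd s),\qquad f:=-\ii k(Wv-2\chi\rho),\qquad\chi:=\int_0^yv ,
\end{equation}
where $G_z(y,s):=\frac12\int_{|y-s|}^{y+s}\ee^{-zt}\,\dd t$. This is the Dirichlet Green function of $-\partial_y^2+z^2$, and
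\[
|G_z|\leq\min(y,s,1/|z|),\qquad|\partial_yG_z|\leq1 .
\]
We set
\[
\cA:=v(0)+\int_0^\infty\frac{1-\ee^{-zs}}z\,f(\dd s),\qquad\cM:=v(0)+\int_0^\infty s\,f(\dd s),
\]
the first kernel being $s$ when $z=0$. For $z\neq0$, equation \eqref{eq:integral} is equivalent to \eqref{eq:adjoint} with $\chi(0)=0$. Integrating it against $1$ and $y$ gives $\cA=z\chi_\infty$ and $\cM=z^2m(\chi)$. The eigenvalue condition of Lemma~\ref{lem:dual} is thus
\begin{equation}\label{eq:condition}
\cM=\gamma z\cA .
\end{equation}
For $z=0$ we have $\cA=\cM=v(+\infty)$.

\begin{lemma}\label{lem:compact}
Let $\rho_n\to\rho$ weakly, with convergence of the second moments. Let $v_n$ solve \eqref{eq:integral} for $\rho_n$ and $z_n\in\cZ$, with $\|v_n\|_\infty=1$. Then $\cM_n$ is bounded. If $z_n\to\infty$, then $|\cA_n|\to1$. If $z_n\to z$, a subsequence of $v_n$ converges locally uniformly to a nonzero solution for $(\rho,z)$, and $\cA_n\to\cA$, $\cM_n\to\cM$ along it.
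\end{lemma}

\begin{proof}
Since $|f_n|\leq k(W_n+2s\rho_n)$, the measures $(1+s)|f_n|$ are bounded and tight. If $z_n\to\infty$, the integrals in \eqref{eq:integral} and in $\cA_n$ tend to zero uniformly. So $|v_n(0)|\to1$ and $|\cA_n|\to1$.

If $z_n\to z$, the $v_n$ are uniformly Lipschitz, and tightness allows us to pass to the limit in all the integrals. If the limit were zero, we would get $1\leq|v_n(0)|+\int s|f_n|\to0$.
\end{proof}

\subsection{Absence of resonance}

Let $U_s$ be a monotone shear flow. For $\tau\in\C$, let $\psi(y;\tau)$ solve
\[
\psi'''=\tau(W\psi'-W'\psi),\qquad\psi(0)=\psi'(0)=0,\qquad\psi''(0)=1 .
\]
The next proof uses a monotone quadratic form, a classical tool for third order equations \cite{Hanan,Lazer}.

\begin{lemma}\label{lem:zeros}
For $Y>0$, all zeros of the entire function $\psi(Y;\cdot)$ are real and negative. Moreover $|\psi(Y;\ii k)|\geq Y^2/2$ for real $k$.
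\end{lemma}

\begin{proof}
\textbf{Complex zeros.}
Write $\tau=\zeta^2$ with $\Re\zeta\geq0$, and let $X(y):=\int_0^y\sqrt W$. Define $\mathbf c=(c_0,c_+,c_-)$ by
\[
\tau\psi=c_0+c_++c_-,\qquad\tau\psi'=\zeta\sqrt W(c_+-c_-),\qquad\tau\psi''=\zeta^2W(c_++c_-).
\]
Then $\mathbf c(0)=(-1,\frac12,\frac12)$ and
\[
\mathbf c'=\zeta\sqrt W\,\mathrm{diag}(0,1,-1)\,\mathbf c+\frac{W'}{4W}\begin{pmatrix}4&8&8\\-2&-5&-3\\-2&-3&-5\end{pmatrix}\mathbf c .
\]
The leading matrix has distinct eigenvalues. A change of unknown of the form $\mathrm{Id}+\zeta^{-1}P(y)$ therefore removes the off-diagonal terms, up to $O(1/|\zeta|)$. Gronwall's lemma gives, uniformly on $[0,Y]$ as $|\zeta|\to\infty$,
\begin{equation}\label{eq:wkb}
\tau\psi=W^{-5/4}\cosh(\zeta X)-W+O\big(|\zeta|^{-1}\ee^{X\Re\zeta}\big).
\end{equation}
Let $\alpha:=W(Y)^{9/4}\in(0,1)$. The zeros of $\cosh w-\alpha$ are at distance at least $\pi/2$ from the circles $|w|=(2n+1)\pi$. On these circles, $|\cosh w-\alpha|\geq\kappa\ee^{|\Re w|}$. Let $T_n:=((2n+1)\pi/X(Y))^2$. For large $n$, Rouch\'e's theorem shows that $\tau\psi(Y;\tau)$ has $2n+1$ zeros in $|\tau|<T_n$. So $\psi(Y;\cdot)$ has exactly $2n$ zeros there.

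\medskip\noindent\textbf{Real zeros.}
For $\tau=-t<0$,
\[
\Big(\psi\psi''-\frac12\psi'^2+\frac t2W\psi^2\Big)'=\frac32tW'\psi^2 .
\]
The expression in brackets vanishes at $0$, so it is negative for $y>0$. Consequently the positive zeros of $\psi(\cdot;-t)$ are simple, and $\psi$ is negative at each interior local minimum.

Take $t=T_n$, and define $Y_j$ by $\sqrt tX(Y_j)=j\pi$ for $1\leq j\leq2n+1$. By \eqref{eq:wkb}, for large $n$, $t\psi(Y_j)>1/2$ for odd $j$ and $t\psi(Y_j)<1/2$ for even $j$. Each interval $(Y_{2j-1},Y_{2j+1})$ thus contains a local minimum, hence two zeros. So $\psi(\cdot;-T_n)$ has at least $2n$ zeros in $(0,Y)$, while $\psi(y;0)=y^2/2$ has none.

As $t$ varies, these zeros remain simple and stay away from $y=0$. Their number can change only when $\psi(Y;-t)=0$, and then by at most one. Hence $\psi(Y;\cdot)$ has at least $2n$ zeros in $(-T_n,0)$, and all its zeros $-t_j$ are negative.

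By \eqref{eq:wkb} this entire function has order at most $1/2$. Hadamard's theorem gives $\psi(Y;\tau)=\frac{Y^2}2\prod_j(1+\tau/t_j)$, and the lower bound follows.
\end{proof}

\begin{lemma}\label{lem:resonance}
Let $U_s$ be a monotone shear flow satisfying \eqref{M}. If $v$ solves \eqref{eq:integral} with $z=0$ and $v(+\infty)=0$, then $v=0$.
\end{lemma}

\begin{proof}
Let $\psi=\psi(\cdot;\ii k)$. We have $|\psi'''|\leq k(yW+y^2\rho)\sup_{[0,y]}|\psi''|$. By \eqref{M} and Gronwall's lemma, $\psi''$ has a limit $\psi''_\infty$. Lemma~\ref{lem:zeros} gives $|\psi''_\infty|\geq1$.

Next, $v'(y)=\int_y^\infty f$ and $v(y)=-\int_y^\infty(s-y)f$. Let $w(y):=\sup_{s\geq y}|v(s)|$. For $s\geq y$ we have $|f(s)|\leq k(W+2s\rho)w(y)+2k\rho|\chi(y)|$. Hence, as $y\to\infty$,
\[
w(y)+y|v'(y)|\leq2\int_y^\infty s|f|\leq o(1)\,w(y)+o(1/y)\,|\chi(y)| .
\]
Thus $y|\chi'|+y^2|\chi''|=o(|\chi|)$. Also $y^2W\to0$. The constant in \eqref{eq:bracket}, with $\sigma=0$, therefore equals $\chi(y)(\psi''_\infty+o(1))$. Its value at $y=0$ is zero. So $\chi$ vanishes for large $y$, hence everywhere.
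\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(iii)]
Let $z\to0$ in $\cZ$. By Lemmas~\ref{lem:compact} and~\ref{lem:resonance}, nonzero solutions satisfy $|\cA|\geq\kappa\|v\|_\infty$ and $\cM/\cA\to1$. In other words, $z^2$ is regular and $z\Phi(z^2)\to1$. The disc $|\gamma z-1|\leq1/2$ lies in $\cZ$, and on it
\[
z\,(\gamma-\Phi)=\gamma z-1+o(1)\qquad(\gamma\to\infty).
\]
By Rouch\'e's theorem it contains exactly one root. This root satisfies $\gamma z\to1$, that is, $\sigma=(1+o(1))\nu k^2$.

Now let $W=\ee^{-y}$, so that $\ell=1$ and $R=0$. If $z\in\cZ\setminus\{0\}$ and $\chi_\infty=0$, we multiply \eqref{eq:B} by $\bar B$ and obtain
\[
N^2+|B(0)|^2+\Re\sigma\,\|B\|_{L^2}^2=0 .
\]
Hence $\cA\neq0$ for all nonzero solutions and all $z\in\cZ$. By Lemma~\ref{lem:compact}, $|\cM|\leq C|\cA|$ uniformly on $\cZ$. Every root of \eqref{eq:condition} thus has $|z|\leq C/\gamma$, and then $\gamma z=\cM/\cA\to1$. For large $\gamma$ it lies in the disc above.
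\end{proof}

\section{Construction of shear flows with stable frequencies}\label{sec:stable}

We call $(W,k,\gamma)$ \emph{strictly stable} if \eqref{eq:integral}--\eqref{eq:condition} has no nonzero solution with $z\in\cZ$. For a monotone shear flow, this excludes unstable eigenvalues by Lemma~\ref{lem:dual}. For fixed $(k,\gamma)$, Lemma~\ref{lem:compact} shows that strict stability is an open condition on $\rho$, for the convergence used there.

\subsection{A profile with two jumps}

\begin{proposition}\label{prop:steps}
Let $d:=\frac{3\pi}2\sqrt{3/2}$. Let $W$ equal $1$ on $(0,L)$, $1-\delta$ on $(L,L+d)$ and $0$ on $(L+d,+\infty)$. If $\delta>0$ is small and $L$ is then large enough, $(W,1,L)$ is strictly stable.
\end{proposition}

\begin{proof}
\textbf{Large values of $z$.}
Normalize $\|v\|_{L^1}=1$. Then $|f|$ has mass at most $3$ and is supported in $[0,L+d]$. Thus $\|v-v(0)\ee^{-zy}\|_{L^1}\leq C|z|^{-2}$. For $|z|$ above an absolute constant $z_{\max}$, and $L\geq d$, it follows that
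\[
|\chi_\infty|\geq\frac12,\qquad|v(0)|\leq2|z|,\qquad|m(\chi)|=\frac{|\cM|}{|z|^2}\leq\frac2{|z|}+\frac{6L}{|z|^2}<\frac L2 .
\]
So \eqref{eq:condition} fails, and we may assume $|z|\leq z_{\max}$.

\medskip\noindent\textbf{The problem without a wall.}
We use the variable $x=y-L$. Between the jumps, $\chi'''=p\chi'$. At a jump, $\chi$ and $\chi'$ are continuous and $[\chi'']=2[p]\chi$. Boundedness of $v$ requires
\[
\cN(\chi):=\chi''(d^+)+z\chi'(d)=0 .
\]
Let $z_1:=\sqrt{z^2+\ii}\in\cZ$. Let $\chi_{\alpha,h}$ be the solution equal to $h+\alpha\ee^{z_1x}$ for $x<0$. We claim that, for small $\delta>0$:
\begin{itemize}
\item[(a)] $\cN(\chi_{1,0})\neq0$ for all $z\in\cZ$ with $|z|\leq z_{\max}$;
\item[(b)] if $z=0$ and $\cN(\chi_{\alpha,1})=0$, then $\Re\chi_{\alpha,1}'(d)<0$.
\end{itemize}
For $\delta=0$ we have
\[
\cN(\chi_{\alpha,h})=\alpha\ee^{z_1d}(2z-z_1)(z+z_1)-2\ii h .
\]
In the situation of (b) this gives $\chi_{\alpha,1}'(d)=-2\ee^{\ii\pi/4}$, and (b) follows by continuity.

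For (a), continuity leaves only a neighborhood of the point where $2z=z_1$, that is, $z^2=\ii/3$. There we set
\[
z_2:=\sqrt{z^2+\ii(1-\delta)},\qquad t:=z/z_2,\qquad q:=\ii\delta/z_2^2,\qquad E:=\ee^{-z_2d},
\]
and use $t$ as a local coordinate. On $(0,d)$ we have $\chi_{1,0}=q+c_+\ee^{z_2x}+c_-\ee^{-z_2x}$, with $2c_\pm=1-q\pm\sqrt{1+q}$. Hence
\[
z_2^{-2}E\,\cN(\chi_{1,0})=c_+(2t^2+t-1)+2q(t^2-1)E+c_-(2t^2-t-1)E^2 .
\]
At $\delta=0$ and $t=1/2$, we have $z_2=\sqrt{2/3}\,(1+\ii)$, $\ii/z_2^2=3/4$ and $E=E_0:=\ii\ee^{-3\pi/2}$. By the implicit function theorem, the only nearby zero is
\[
t=\frac12+\frac{3\delta}{16}(2E_0-E_0^2)+O(\delta^2).
\]
It has $\Im t>0$, hence $\Im t^{-2}<0$. But $t^{-2}=1+\ii(1-\delta)/z^2$, so $\Re z^2<0$. This zero lies outside $\cZ$, which proves (a). We now fix such a $\delta$.

\medskip\noindent\textbf{The limit of a distant wall.}
Suppose that nonzero solutions of \eqref{eq:integral}--\eqref{eq:condition} exist along a sequence $L\to\infty$. Let $h:=L^{-1}\int_{-L}^0\chi$ and $w:=z_1L/2$. Since $\chi(-L)=0$, on $(-L,0)$ we have
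\[
\chi=\frac{\chi(0)}2\Big(1+\frac{\sinh(z_1x+w)}{\sinh w}\Big)+\Big(\frac{\chi(0)}2-h\Big)\frac w{w-\tanh w}\Big(\frac{\cosh(z_1x+w)}{\cosh w}-1\Big).
\]
For $w=0$, $\chi$ is the quadratic polynomial obtained as the limit of this formula. The denominators have no other zero in $\cZ$, because all roots of $\tanh w=w$ are purely imaginary. We may thus normalize $|\chi(0)|+|h|=1$.

On $\cZ\setminus\{0\}$, both $\coth w$ and $\frac{w\tanh w}{w-\tanh w}$ are $1+O(|w|^{-1})$, and $\frac w{w-\tanh w}=1+O(|w|^{-1}+|w|^{-2})$. Therefore
\[
\chi'(0)=z_1(\chi(0)-h)+O(1/L),\qquad\chi''(0^-)=z_1^2(\chi(0)-h)+O(1/L).
\]
Along a subsequence, $z$ converges, $h\to h_*$, and $\chi$ converges on $[0,d]$, with two derivatives, to some $\chi_{\alpha,h_*}$. Here $(\alpha,h_*)\neq(0,0)$ and $\cN(\chi_{\alpha,h_*})=0$. By (a), $h_*\neq0$.

For $z\neq0$, condition \eqref{eq:condition} says that $\int_{-L}^\infty x\chi'\,\dd x=0$. For $z=0$, it says that $\chi'(d)=0$. In both cases,
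\[
Lz^2h=z^2\int_0^dx\chi'\,\dd x+(1+zd)\chi'(d).
\]
The right-hand side is bounded. So $z\to0$ and $Lz^2\to\chi_{\alpha,h_*}'(d)/h_*$. By (b) this limit has negative real part, which contradicts $z\in\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(i)]
Let $\mathcal C$ be the class of finite sums
\[
W(y)=\sum_j\frac{c_j}{1+\ee^{\alpha_j(y-\beta_j)}},\qquad c_j,\alpha_j>0,\quad\beta_j\in\R,\quad W(0)=1 .
\]
Each of them defines a monotone shear flow for which $\ell$ has a positive limit, and $W$, $\ell'$, $\ell''$ decay exponentially. In particular \eqref{T} and \eqref{M} hold. Letting $\alpha_j\to\infty$, we approximate the profile of Proposition~\ref{prop:steps} in the sense of Lemma~\ref{lem:compact}. By openness, $(W_*,1,\gamma_*)$ is strictly stable for some $W_*\in\mathcal C$ and $\gamma_*>0$.
\end{proof}

\subsection{Infinitely many stable frequencies}

We now insert dilated copies of $W_*$ into the tail. Note that $\mathcal C$ is stable under dilations and convex combinations.

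\begin{lemma}\label{lem:prandtl}
Let $W\in\mathcal C$. If $k$ is large, every nonzero solution of \eqref{eq:integral} with $z\in\cZ$ has $\cA\neq0$.
\end{lemma}

\begin{proof}
The case $z=0$ is Lemma~\ref{lem:resonance}. Suppose that, along a sequence $k\to\infty$, there are nonzero solutions with $z\neq0$ and $\chi_\infty=0$. In \eqref{eq:B} we have $|R|\leq C\ee^{-2\kappa y}(|b|+N)$. Multiplying by $\bar B$ and taking the real part, we find
\[
N^2+|B(0)|^2/\ell(0)\leq CN\|\ee^{-\kappa y}B\|_{L^2}.
\]
Normalize the last norm to $1$. Then $N$ and $B(0)$ are bounded. A subsequence of $B$ converges locally uniformly to a continuous $B_*$ with $\|\ee^{-\kappa y}B_*\|_{L^2}=1$.

By \eqref{eq:B}, $(\sigma/k+\ii W)B\to0$ in distributions. Hence $\sigma/k$ has a finite limit $s$, and $(s+\ii W)B_*=0$. Since $W$ is injective, $B_*=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $W$ and $k$ be as in Lemma~\ref{lem:prandtl}, and set
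\[
W^L(y):=\Big(1-\frac1{kL^2}\Big)W(y)+\frac1{kL^2}W_*(y/L).
\]
Then $(W^L,k,L\gamma_*)$ is strictly stable for all large $L$.
\end{lemma}

\begin{proof}
Otherwise there are solutions with $\|v\|_\infty=1$ and $\cM=\gamma_*Lz\cA$ along a sequence $L\to\infty$. Write $f=f^{\rm in}+f^{\rm out}$ according to the two terms of $W^L$. Let $\hat v(y):=v(Ly)$. Then
\[
\hat f(s):=L^2f^{\rm out}(Ls)=-\ii\Big(W_*\hat v+2W_*'\int_0^s\hat v\Big).
\]
So $|f^{\rm out}|$ has mass $O(1/L)$ and first moment $O(1)$, and $\cM$ is bounded. We extract subsequences freely.

Suppose first that $L|z|\to\infty$. Then $\cA\to0$. The contributions of $f^{\rm out}$ to $v$ and to $\cA$ are uniformly $O(1/(L|z|))$. The proof of Lemma~\ref{lem:compact} then shows that $z$ is bounded, and yields a nonzero solution for $W$ with $\cA=0$. This contradicts Lemma~\ref{lem:prandtl}.

Suppose next that $Lz\to\hat z\in\cZ$. The contribution of $f^{\rm out}$ to $v(y)$ is $O(y/L)$. So $v$ converges locally uniformly to a solution $v^{\rm in}$ of \eqref{eq:integral} for $W$, with $z=0$. On the large scale,
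\[
\hat v(y)=v(0)\ee^{-Lzy}+\int G_z(Ly,s)f^{\rm in}(s)\,\dd s+\int G_{Lz}(y,s)\hat f(s)\,\dd s .
\]
For $y>0$ we have $G_z(Ly,s)\to s\ee^{-\hat zy}$. By dominated convergence, the first two terms tend to $v^{\rm in}(+\infty)\ee^{-\hat zy}$. The last term is uniformly Lipschitz. Thus $\hat v$ converges on $(0,+\infty)$ to a solution $v^{\rm out}$ of \eqref{eq:integral} for $W_*$, $k=1$ and $\hat z$, with $v^{\rm out}(0)=v^{\rm in}(+\infty)$.

In the same way, $\cA$ and $\cM$ converge to the corresponding quantities for $v^{\rm out}$. So $v^{\rm out}$ satisfies \eqref{eq:condition} with $\gamma_*$, and it vanishes by strict stability. Then $v^{\rm in}=0$ by Lemma~\ref{lem:resonance}. We reach the contradiction
\[
1\leq|v(0)|+\int s|f^{\rm in}|+\int s|\hat f|\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(ii)]
Let $\|W\|:=\sum_{j=1}^3\int(1+y)^2|W^{(j)}|$. Starting from $W_1:=W_*$, we define $W_{n+1}:=W_n^{L_n}\in\mathcal C$ by Lemma~\ref{lem:glue}, with a frequency $k_n\geq2^n$ and $L_n\geq1$. Then
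\[
\|W_{n+1}-W_n\|\leq\big(\|W_n\|+\|W_*\|\big)/k_n .
\]
By openness, there is $r_n\in(0,1]$ such that every profile within distance $r_n$ of $W_{n+1}$ is strictly stable for $(k_n,L_n\gamma_*)$. Set $r_0:=1$. At step $n$, we take $k_n$ so large that $\|W_{n+1}-W_n\|\leq2^{-n}\min_{j<n}r_j$.

The sequence then converges to a profile $W$ with $\|W\|<\infty$, which is strictly stable for every $(k_n,L_n\gamma_*)$. This limit is a countable convex combination of $W_*$ and the functions $W_*(\cdot/L_n)$. It is therefore smooth, with $W(0)=1$ and $W'<0$. Hence $U_s=1-W$ is a monotone shear flow satisfying \eqref{M}. We conclude with $\nu_n:=(k_nL_n\gamma_*)^{-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWXY} R.~Alexandre, Y.-G.~Wang, C.-J.~Xu and T.~Yang, \emph{Well-posedness of the Prandtl equation in Sobolev spaces}, J. Amer. Math. Soc. 28 (2015).

\bibitem{Cairns} R.~A.~Cairns, \emph{The role of negative energy waves in some instabilities of parallel flows}, J. Fluid Mech. 92 (1979).

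\bibitem{DDGM} A.-L.~Dalibard, H.~Dietert, D.~G\'erard-Varet and F.~Marbach, \emph{High frequency analysis of the unsteady Interactive Boundary Layer model}, SIAM J. Math. Anal. 50 (2018). Numbering refers to arXiv:1710.04510.

\bibitem{DGV} H.~Dietert and D.~G\'erard-Varet, \emph{On the ill-posedness of the triple deck model}, arXiv:2105.02053.

\bibitem{GVD} D.~G\'erard-Varet and E.~Dormy, \emph{On the ill-posedness of the Prandtl equation}, J. Amer. Math. Soc. 23 (2010).

\bibitem{GIM} D.~G\'erard-Varet, S.~Iyer and Y.~Maekawa, \emph{Improved well-posedness for the Triple-Deck and related models via concavity}, arXiv:2205.15829.

\bibitem{Hanan} M.~Hanan, \emph{Oscillation criteria for third-order linear differential equations}, Pacific J. Math. 11 (1961).

\bibitem{IV} S.~Iyer and V.~Vicol, \emph{Real analytic local well-posedness for the Triple Deck}, Comm. Pure Appl. Math. 74 (2021).

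\bibitem{Lazer} A.~C.~Lazer, \emph{The behavior of solutions of the differential equation $y'''+p(x)y'+q(x)y=0$}, Pacific J. Math. 17 (1966).

\bibitem{MW} N.~Masmoudi and T.~K.~Wong, \emph{Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods}, Comm. Pure Appl. Math. 68 (2015).

\bibitem{TC} O.~R.~Tutty and S.~J.~Cowley, \emph{On the stability and the numerical solution of the unsteady interactive boundary-layer equation}, J. Fluid Mech. 168 (1986).

\end{thebibliography}

\appendix

\section{Appendix: Proofs of the lemmas on the dispersion relation}

\subsection*{Proof of Lemma~\ref{lem:dual}}

\textbf{Solutions at infinity.}
The Dirichlet resolvent of $-\partial_y^2+\sigma$ on $(Y,+\infty)$ is bounded on $L^1$ and on $L^1((1+y)\dd y)$. The bounds are uniform in $Y$ and locally uniform in $\sigma$. The function $v=\chi'$ solves
\[
-v''+\sigma v=-\ii k(Wv-2\rho\chi),\qquad\chi=\chi_\infty-\int_y^\infty v .
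\]
In the weighted space, the part of the right-hand side that is linear in $v$ has norm at most $3kW(Y)$. For large $Y$, the contraction principle shows that the solutions of \eqref{eq:adjoint} form a plane. It is parametrized by $(\chi_\infty,v(Y))$, holomorphically in $\sigma$. Regularity means that $\chi\mapsto(\chi(0),\chi_\infty)$ is invertible on this plane. This is an open condition, and $\Phi$ is holomorphic where it holds.

Similarly, let $w=u_e-\psi'$ and $\psi=u_e(y-\gamma)+\int_y^\infty w$. The direct equation becomes $-w''+\sigma w=\ii k(W\psi'+\rho\psi)$. By contraction in $L^1$, the solutions $(\psi,u_e)$ of this form make up a plane $\mathcal E$.

\medskip\noindent\textbf{Duality.}
Consider all pairs $(\psi,u_e)$ solving the direct differential equation, and all primitives $\xi$ of solutions of the adjoint one. These are two spaces of dimension four. The pairing \eqref{eq:bracket} between them is nondegenerate, since it is triangular in the Cauchy data.

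Let $\mathcal E^*$ be the plane of the functions $\xi=\chi_\infty(y-\gamma)+\int_y^\infty(\chi_\infty-\chi)$, where $\chi$ solves \eqref{eq:adjoint}. Letting $y\to\infty$ in \eqref{eq:bracket}, we see that $\mathcal E^*$ is the annihilator of $\mathcal E$. Taking $y=0$, we see that $\mathcal E_0^*:=\{\xi(0)=\xi'(0)=0\}$ is the annihilator of $\mathcal E_0:=\{\psi(0)=\psi'(0)=0\}$. Hence
\[
\dim(\mathcal E^*\cap\mathcal E_0^*)=4-\dim(\mathcal E+\mathcal E_0)=\dim(\mathcal E\cap\mathcal E_0).
\]
The space $\mathcal E\cap\mathcal E_0$ consists of the solutions of \eqref{eq:direct}. On $\mathcal E^*$ we have $\xi(0)=m(\chi)-\gamma\chi_\infty$. This proves the equivalences.

If a nonzero solution of \eqref{eq:direct} has $u_e=0$, then $\psi''(0)\neq0$. Its pairing with any element of $\mathcal E^*$ is $\chi(0)\psi''(0)=0$. So all solutions of \eqref{eq:adjoint} vanish at $0$, and $\sigma$ is not regular.\qed

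\subsection*{Proof of Lemma~\ref{lem:resolvent}}

Let $f:=-u''+pu$ and fix $y$. Then $-u''+p(y)u=f+(p(y)-p)u$. We use the Dirichlet or Neumann Green function of this constant coefficient operator, and $\Re\sqrt{p(y)}\geq\kappa\sqrt M$. This gives
\[
|u(y)|\leq\frac C{\sqrt M}\int_0^\infty\ee^{-\kappa\sqrt M|y-s|}\big(|f(s)|+M|y-s|\,|u(s)|\big)\dd s .
\]
By Young's inequality, $\|u\|_{L^r}\leq CM^{-1}\|f\|_{L^r}+CM^{-1/2}\|u\|_{L^r}$. The last term is absorbed for large $M$. The bound on $u''$ follows from the equation, and the bound on $u'$ by interpolation.\qed

\end{document}
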